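# The Rate-Recovery Function of Markov Sources over Burst Erasure Channels Is Not Computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal encoder compresses a vector Markov source, the channel erases a burst of up to $B$ packets, and the decoder must resume lossless reproduction after $W$ further steps. Etezadi, Khisti and Trott gave upper and lower bounds on the minimum rate $R(B,W)$. Their bounds agree when $W=0$, and they left the general characterization open. We prove that no computable characterization exists. For every fixed $B\ge1$ and $W\ge1$, no algorithm can estimate $R(B,W)$ to within one bit from the transition matrix of the source. Moreover, every computable family of lower bounds falls short by an arbitrarily large amount on some source. The proof constructs sources for which every near-optimal code must realize prescribed local statistics of a tuple of permutations.

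**Keywords:** Streaming source coding, burst erasures, Markov sources, single-letter characterization, computability.

## I. Introduction

Predictive coding is efficient over a reliable link, but one lost packet can corrupt every later frame. Etezadi, Khisti and Trott [1], [2] measured the price of limiting this damage by the *rate-recovery function* $R(B,W)$. Their main theorem places it between two single-letter expressions. They showed that the lower one is attained for linear semi-deterministic sources, and the upper one for symmetric sources with memoryless encoders. A complete characterization is the first open problem listed in [1].

We resolve this problem in the negative, for every pair $(B,W)$ at which the two bounds can differ. The function $R(B,W)$ cannot be approached from below by any algorithm. This holds already for one lost packet and one step of recovery time.

Undecidability is known for finite-state channels [6], network coding [7] and the closed entropy cone [8]. Recent work proves that Gaussian network capacity [9] and quantum capacity [10] are uncomputable, and [9] also surveys such results for discrete relay and interference channels. We know of no comparable result for $R(B,W)$. Each burst position can be viewed as a receiver in a computation broadcast problem [11]. Here, however, the receivers cannot be chosen freely. They are all time shifts of one another, and only two of them use any given packet when $W=1$.

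Our undecidable problem is the approximation of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick [3], [4], which builds on $\mathrm{MIP}^*=\mathrm{RE}$ [5]. The coding scheme borrows the early transmission of future symbols from the prospicient codes of [1]. The converse uses conditionally independent copies, as in Zhang and Yeung [12], Marton's coupling [13], and the Friedgut–Kalai–Naor theorem [14] in the form given in [15].

Section II fixes the model and Section III states the results. Section IV constructs the sources. Achievability is proved in Section V and the converse in Sections VI and VII. Section VIII deduces uncomputability.

## II. Problem Statement

### A. Source Model

A *source* is a stationary, irreducible, aperiodic Markov chain $(s_t)$ on a finite alphabet, specified by a rational transition matrix. The vector $s_t^n$ consists of $n$ independent versions of the chain, called *coordinates*. Vectors with negative time index are known to the decoder.

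### B. Channel Model

At each time $t\ge0$ the encoder sends a packet $f_t\in[2^{nR}]$, which is a function of $s_0^n,\dots,s_t^n$. The channel may erase one interval of at most $B$ packets. Our converse uses only bursts of length exactly $B$.

### C. Rate-Recovery Function

The decoder must output $s_t^n$ at time $t$, except during the burst and the next $W$ steps. A rate is feasible if, for every finite horizon, there are codes with $n\to\infty$ and vanishing error probability. The infimum of the feasible rates is $R(B,W)$.

Logarithms are binary, $[N]=\{1,\dots,N\}$, $h_2$ is binary entropy, and $d$ is Hamming distance.

## III. Main Results

### A. Uncomputability

Theorem 1 of [1] states that $R^-\le R(B,W)\le R^+$, where
$$
R^-=H(s_1|s_0)+\frac{I(s_B;s_{B+W+1}|s_0)}{W+1},\qquad
R^+=H(s_1|s_0)+\frac{I(s_B;s_{B+1}|s_0)}{W+1}.
$$
These determine the rate when $B=0$ or $W=0$. The following theorem covers all other cases.

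**Theorem 1.** *Fix $B\ge1$ and $W\ge1$. Consider any algorithm that, given a source, prints a finite or infinite list of rational lower bounds on $R(B,W)$. For every $M>0$ there is a source on which all the printed numbers are less than $R(B,W)-M$. In particular, no algorithm approximates $R(B,W)$ to within a fixed additive constant.*

**Corollary 1.** *For $B,W\ge1$ there is no formula*
$$R(B,W)=\min\{F_0(P):F_1(P)\le0,\dots,F_k(P)\le0\}$$
*in which $P$ ranges over the distributions on a finite alphabet, and both the alphabet and the continuous functions $F_i$ are computable from the source.*

Indeed, finer and finer subdivisions of the simplex give computable lower bounds converging to such a minimum. The corollary covers single-letter and finite-letter expressions with Markov constraints and computable cardinality bounds.

### B. Sources Built from Permutations

Let $\mathcal K$ be a ball about the identity $\emptyset$ in the free group on $m$ generators, and let $c\ge2$. An *action* $\sigma$ on $[n]$ assigns a permutation $\sigma_w$ to each word $w$, with $\sigma_{ww'}=\sigma_w\sigma_{w'}$. Choose a uniform colouring $\xi:[n]\to[c]$ and a uniform point $i$. Let $\mu_\sigma$ be the law of the *pattern* $(\xi(\sigma_w i))_{w\in\mathcal K}$. The closure $\mathcal P_0$ of these laws is convex, since actions can be combined by disjoint union.

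For a generator $a$, put $\mathcal K_a=\{w\in\mathcal K:wa\in\mathcal K\}$. Let $\mathcal P$ be the set of laws of $v\in[c]^{\mathcal K}$ such that every $v_w$ is uniform and, for every $a$, the tuples $(v_w)_{w\in\mathcal K_a}$ and $(v_{wa})_{w\in\mathcal K_a}$ have the same law. This is a rational polytope containing $\mathcal P_0$. Write $\delta(\mu)$ for the total variation distance from $\mu$ to $\mathcal P_0$.

**Theorem 2.** *Fix $B,W\ge1$. From $\mathcal K$, $c$, a rational $\mu\in\mathcal P$ and positive integers $L,N$, one can compute a source and a real number $\Delta_0$ such that*
$$\Delta=(W+1)\big(R(B,W)-R^-\big)$$
*has the following properties.*

*(a) If $\delta(\mu)\le\eta\le1/4$, then $\Delta\le\Delta_0+h_2(\eta)+\kappa L\eta$, where $\kappa$ is computable from $\mathcal K$ and $c$.*

*(b) For every $\mathcal K$, $c$ and $\eta>0$ there are $L,N$ such that $\Delta\ge\Delta_0+1/L$ whenever $\delta(\mu)\ge\eta$.*

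The idea is easiest to see when $B=W=1$. Three consecutive burst positions give three decoders.

- The first knows an array $y$ and needs an array $x$. It does not know a control variable $\theta$.
- The second knows $\theta$, and knows $x$ and $y$ outside sets $A(\theta)$ and $A'(\theta)$. It needs an encrypted version $z$ of $y$.
- The third knows $x$ and the encryption key, but not $y$.

A decoder wastes rate on whatever it learns and does not need. The efficient scheme permutes the entries of $x$ and sends first $x+y$, then $z+x+y$. The second decoder wastes little only if the permutation matches $A$ with $A'$. The first decoder wastes whatever the permutation reveals about $\theta$. Thus one permutation must serve many values of $\theta$, and we arrange that this is possible only when $\mu$ is close to $\mathcal P_0$.

## IV. Construction of the Source

### A. The Control Variable

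Let $v\sim\mu$ and $\xi=v_\emptyset$. We define a finite set of *slots* $u$. Each has two positive integer *levels* $\alpha_u,\alpha'_u$, which are functions of $v$.

- Each generator $a$ has a *generator slot*, with levels $\alpha=\#(a,(v_w)_{w\in\mathcal K_a})$ and $\alpha'=\#(a,(v_{wa})_{w\in\mathcal K_a})$.
- Each pair $(w,g)\in\mathcal K\times\{1,2\}$ has an *anchor slot*, with levels $\alpha=\#(w,g,v_w)$ and $\alpha'=\#(w,g,\xi)$.

Here $\#$ is an injective numbering. It takes values in some range $[Q_0]$ on generator slots, and in the positive multiples of $mQ_0+1$ on anchor slots. Let $Q$ be its largest value.

Divide the slots into two *classes*: the anchors with $g=2$, and all the others. If distinct patterns $v^0,v^1$ have the same $\xi$, then either class $\mathcal U$ satisfies
$$
\sum_{u\in\mathcal U}|\alpha^0_u-\alpha^1_u|\ \ge\ mQ_0+1\ \ge\ 1+\sum_{u}|\alpha'^0_u-\alpha'^1_u|.\tag{1}
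$$

Give each slot independent uniform *tags* $b_u,b'_u\in\mathbb Z_3$. Put $\theta=(v,b,b')$, with alphabet $\Theta$, and $\zeta=(\xi,b)$.

For each slot $u$ and each $\gamma\in\mathbb Z_3$, create $2Q$ *tag cells* and $Q$ *level cells*. Both kinds are written $(u,\gamma,\nu)$, with $\nu=1,2,\dots$. Let $\mathcal E$ be the set of cells, and define
$$
\begin{aligned}
A(\theta)&=\{\text{tag cells with }\gamma\ne b'_u\}\cup\{\text{level cells with }\gamma=b_u,\ \nu\le\alpha_u\},\\
A'(\theta)&=\{\text{tag cells with }\gamma\ne b_u\}\cup\{\text{level cells with }\gamma=b'_u,\ \nu\le\alpha'_u\}.
\end{aligned}
$$
Since $\mu\in\mathcal P$, the levels $\alpha_u$ and $\alpha'_u$ have the same law. We set
$$
h=\mathbb E|A|=\mathbb E|A'|,\qquad \rho=H(\theta|\zeta),\qquad \Delta_0=Lh+\rho,\qquad \kappa=\log c+2|\mathcal E|.
$$

### B. The Markov Chain

For each $\tau\in\mathbb Z$, *generation* $\tau$ consists of the following independent *primitive variables*. All except $\theta$ are uniform.

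- A control $\theta$.
- For each cell $e$, tables $X_e:[N]^2\to\mathbb F_2^L$ and $Y_e,Z_e:[N]\to\mathbb F_2^L$.
- Pointers $q_e$ for $e\in\mathcal E$, and two more pointers $q'$ and $p_\tau$, all in $[N]$.
- A *filler* of $\ell$ bits.

Generations are independent. Define
$$
x_e=X_e(q_e,p_\tau),\qquad y_e=Y_e(q'),\qquad z_e=Z_e(p_{\tau+1})+y_e.
$$
The state $s_t$ lists, by type and age, all items present at time $t$ according to this schedule.

| Item of generation $\tau$ | First present | Last present |
|---|---|---|
| $\theta,\ X,\ (q_e)_{e\notin A},\ (Y_e)_{e\notin A'}$ | $\tau-W-B$ | $\tau-1$ |
| $q,\ Y,\ Z$ | $\tau-W-B+1$ | $\tau$ |
| $q'$ | $\tau$ | $\tau+W$ |
| $p_\tau$ and the filler | $\tau$ | $\tau+W+1$ |
| $x$ | $\tau$ | $\tau$ |
| $z$ | $\tau+1$ | $\tau+1$ |

Let $\ell_0$ be the number of bits in a fixed-length listing of a state without its fillers, and take $\ell=2(W+1)\ell_0$.

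Each new item is a function of the preceding state and fresh randomness. So $(s_t)$ is a stationary Markov chain with rational transitions. Distant states are independent, so it is irreducible and aperiodic on its support.

Call the items in the first four rows *long*. Each is present for at least $W+1$ steps. Hence $s_0$ and $s_{W+1}$ determine the states between them, and $H(s_{W+1}|s_0)=(W+1)H(s_1|s_0)$. It follows that
$$
(W+1)R^-=H(s_{B+W+1}|s_0)\ge(W+2)\ell.\tag{2}
$$

From now on, variables are $n$-fold, and slots and cells carry a coordinate index. *Decoder $j$* is the decoder that loses $f_{j-B+1},\dots,f_j$.

## V. Achievability: Proof of Theorem 2(a)

### A. Matching the Cells

Fix $\eta'\in(\eta,1/2)$ and an action whose pattern law is at distance less than $\eta'$ from $\mu$. Take many disjoint copies of this action, with $n$ points in all. Colour them uniformly by $\tilde\xi$, independently of $\theta$, and let $\tilde v$ be the resulting sequence of patterns. For large $n$, the empirical laws of $v$ and $\tilde v$ are at expected distance at most $\eta'$.

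Relabel the points by a permutation chosen uniformly among those minimizing $d(v,\tilde v)$. Then $\mathbb E\,d(v,\tilde v)\le\eta'n$. Since $v$ is exchangeable, the relabelling is uniform and independent of the colouring. So the relabelled $\tilde\xi$ is uniform and independent of the relabelled action $\sigma$.

Define a permutation of the slots by
$$\pi(i,a)=(\sigma_ai,a),\qquad \pi(i,w,g)=(\sigma_w^{-1}i,w,g).$$
The levels of $\tilde v$ satisfy $\alpha'_u=\alpha_{\pi(u)}$. Put $o_u=b'_u-b_{\pi(u)}$, and let $\Pi$ be the following permutation of the cells:
$$
(\pi(u),\gamma,\nu)\mapsto(u,\gamma+o_u,\nu)\ \text{ on tag cells},\qquad
(u,\gamma,\nu)\mapsto(\pi(u),\gamma-o_u,\nu)\ \text{ on level cells}.
$$
For the control $(\tilde v,b,b')$, this maps $A'$ onto $A$. Also, $(\tilde\xi,b)$ is uniform and independent of $(\sigma,o)$. By Fano's inequality, the true control satisfies
$$
I(\theta;\Pi)\le n\big(\rho+h_2(\eta')+\eta'\log c\big),\qquad
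\mathbb E|A\cup\Pi A'|\le n\big(h+2|\mathcal E|\eta'\big).
$$
Apply the rate-distortion theorem [16] to independent blocks, with distortion $|A\cup\Pi A'|$. For any $\epsilon>0$ we obtain, with a larger $n$, a permutation $\Pi$ that is a function of $\theta$ and satisfies
$$
H(\Pi)+L\,\mathbb E|A\cup\Pi A'|\le n\big(\Delta_0+h_2(\eta')+\kappa L\eta'+\epsilon\big).\tag{3}
$$

### B. Coding Scheme

In each generation put
$$
E_e=x_{\Pi e}+y_e,\qquad E'_e=z_e+E_e=Z_e(p_{\tau+1})+x_{\Pi e}.
$$
Let $U_t$ consist of the long items present at both $t$ and $t+W$, the pair $(\Pi,E)$ of generation $t$, and the array $E'$ of generation $t-1$. We omit $\Pi,E,E'$ for generations $\tau\le0$, since no decoder needs them. Then $U_t$ is a causal function of the source, and $(s_{t-1}^n,U_t)$ determines $s_t^n$.

The long items in $U_{j+1},\dots,U_{j+W+1}$ are exactly those of $s^n_{j+W+1}$. They give $y$ in generation $j+W+1$, and hence $x$. In generation $j+W$ we have $z=E+E'$. So this window determines $s_{j+W+1}^n$.

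Conversely, suppose $s^n_{j-B}$ and $s^n_{j+W+1}$ are given. The remaining uncertainty in the window is as follows.

- In generation $j+W+1$, both $x$ and $y$ are known. Only $\Pi$ is unknown.
- In generation $j+W$, we know $\theta$, $z$, $x$ outside $A$, and $y$ outside $A'$. At most $|A\cup\Pi A'|$ entries of $E$ are unknown, and $E$ determines $E'$.
- In generations $j+1,\dots,j+W-1$, everything is known.
- From generation $j$ only $E'$ occurs. It is known, because it does not involve $q'$.

By (2), therefore,
$$
H(U_{j+1},\dots,U_{j+W+1}|s^n_{j-B})\le n(W+1)R^-+H(\Pi)+L\,\mathbb E|A\cup\Pi A'|.\tag{4}
$$

Each $U_t$ contains two fillers and shares one with each neighbour. Its other contents have entropy at most $2n\ell_0$. Hence $H(U_t|U_{t\pm1})\le n(\ell+2\ell_0)\le nR^-$. For a proper subset $J$ of the window, apply the chain rule outwards from a time not in $J$. This gives
$$
H(U_J|U_{J^c})\le|J|\,nR^-.\tag{5}
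$$

Now bin each $U_t$ independently over many blocks. By the Slepian–Wolf theorem [16] and (3)–(5), the window is decodable at every rate above
$$R^-+\frac{\Delta_0+h_2(\eta')+\kappa L\eta'+\epsilon}{W+1}.$$
The same decoder handles a shorter burst ending at $j$. At other times $U_t$ is decoded from $U_{t-1}$, or from $s_{-1}^n$ when $t=0$. Letting $\epsilon\to0$ and $\eta'\to\eta$ proves (a). ∎

## VI. Converse: From Codes to Set Inequalities

Let $\Gamma$ be jointly distributed with $\theta$. We call $\theta^0,\dots,\theta^r$ *copies* if each $(\Gamma,\theta^l)$ has the law of $(\Gamma,\theta)$. They may be coupled in any way. Write $A_l=A(\theta^l)$ and $A'_l=A'(\theta^l)$.

**Proposition 1.** *For every $L$ there is an $N$, independent of $\mu$, with the following property. If $\Delta<\Delta_0+1/L$, then there are $n$ and $\Gamma$ such that*
$$I(\theta;\Gamma)\le n(\rho+2/L).\tag{6}$$
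*Moreover, for all $r\le L$, all copies, and every expression $\phi$ built from unions and intersections,*
$$
\mathbb E|A'_0\cap\phi(A'_0,\dots,A'_r)|\le\mathbb E|A_0\cap\phi(A_0,\dots,A_r)|+O(n/L).\tag{7}
$$

In this section, constants in $O(\cdot)$ depend only on $\mathcal K,c,r,\phi$. We put
$$\epsilon=1/L,\qquad C=3L|\mathcal E|+\log|\Theta|+1,\qquad k=\lceil(2C+1)L\rceil.$$
We then take $N$ large, and finally $n$ large. The times considered lie well inside a fixed horizon, so only finitely many generations matter.

### A. What a Decoder Learns

Write $\langle S\rangle$ for all primitive variables other than $S$. Call $\omega_\tau=(q_e)_{e\in A}$ the *mask* of generation $\tau$. Let $M_j$ consist of all primitive variables except

- $\theta$ and $X$ in generation $j+W+1$;
- the mask, $(Y_e)_{e\in A'}$ and $Z$ in generation $j+W$;
- $q'$ in generation $j$.

Let $V_j$ consist of $x$ from generation $j+W+1$ and $z$ from generation $j+W$. By the schedule, $M_j$ determines all states up to time $j-B$. Also, $(M_j,V_j)$ determines $s^n_{j+W+1}$, which contains $V_j$.

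Put $G_j=(f_{j+1},\dots,f_{j+W+1})$, and let $G_j^-$ omit its last packet. Take codes at a feasible rate $R'$ with $(W+1)(R'-R^-)<\Delta_0+\epsilon$. Decoder $j$ recovers $s^n_{j+W+1}$ from $G_j$ and the states up to time $j-B$. Fano's inequality and (2) give
$$
H(V_j|G_j,M_j)=o(n),\qquad H(G_j|M_j,V_j)\le n(Lh+\rho+\epsilon),\qquad H(G_j|M_j)\le Cn.\tag{8}
$$

The packets $G_j^-$ do not depend on $p_{j+W+1}$. Given the rest of $M_j$, the $N$ cyclic shifts of this pointer vector select $N$ independent values of $V_j$. The mutual informations of these values with $G_j^-$ sum to at most $Cn$. Thus $I(G_j^-;V_j|M_j)\le Cn/N$, and
$$
H(G_j^-|M_j)\le n(Lh+\rho+2\epsilon).\tag{9}
$$

### B. Pointers and Replicas

For a family $S$ of variables whose index set is determined by $\Sigma$, define its *deficit*
$$D(S|\Sigma)=\mathbb E\log|\text{alphabet of }S|-H(S|\Sigma).$$
Deficits are nonnegative and obey the chain rule. Also, $D(S|\Sigma,F)=D(S|\Sigma)+I(S;F|\Sigma)$.

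Suppose $S$ has at most $g$ symbols from $[N]$ in each coordinate, and $\Sigma$ names at most $g$ values in each coordinate. A uniform $S$ hits a named value in a given coordinate with probability at most $g^2/N$. Subadditivity of entropy and data processing therefore give, for $N>g^2$,
$$
\mathbb E[\text{number of coordinates with a hit}]\le\frac{D(S|\Sigma)+n}{\log(N/g^2)}.\tag{10}
$$

The next lemma says that a message delivering selected entries of a large table reveals about as much about the pointers. It is proved in the Appendix.

**Lemma 1.** *Fix $C'$ and $L$, and let $N$ and then $n$ be large. Let $T$ be a family of $L$-bit entries, each with a coordinate and a label in $[N]$. Let $P$ be a family of pointers in $[N]$, at most $C'$ per coordinate. Both index sets are determined by $\Sigma$.*

*Suppose $(\Sigma,P)$ selects a set $J$ of entries, at most $C'$ per coordinate, and the label of each selected entry equals a pointer in its coordinate. If*
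$$D(T|\Sigma,P,F)\le C'n\quad\text{and}\quad H(T_J|\Sigma,P,F,U)=o(n),$$
*then*
$$D(P|\Sigma,T,F)+H(U|\Sigma,P)\ge L\,\mathbb E|J|-n/2.$$

In our applications, the label of a table entry is its first argument.

Fix a generation $\tau$. Unmarked variables belong to it, and a superscript $+$ refers to generation $\tau+1$. Put $\lambda=(p_\tau,q',p_{\tau+1})$. No packet before $f_\tau$ depends on $\lambda$.

Let $\Omega$ consist of $\langle\lambda\rangle$ and possibly some further variables. Draw $\lambda_1,\dots,\lambda_k$ conditionally independently from the law of $\lambda$ given $\Omega$. Each pair $(\Omega,\lambda_i)$ is a *replica* of the original system, and the replicas share all packets before $f_\tau$. Let $F$ and $F^+$ list their versions of $f_\tau$ and $f_{\tau+1}$.

Call $X,Y,q,X^+,\omega_{\tau+1},\lambda_1,\dots,\lambda_k$ *active*. Let $D_0$ be their joint deficit given the rest of $\Omega$. In both applications below, $D_0/n$ is bounded independently of $N$. By (10), the expected fraction of coordinates in which two of the $\lambda_i$ share a pointer value then tends to zero as $N\to\infty$.

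For a set $S$ of active variables, chosen as a function of the inactive ones, let $S^c$ denote all other variables, active or not. Define
$$\operatorname{rk}(S)=D(S|F,S^c).$$
The chain rule shows that $\operatorname{rk}$ is monotone, and submodularity of entropy shows that it is submodular. Since $F$ is a function of all the variables,
$$
H(F|S^c)\le\operatorname{rk}(S)\le H(F|S^c)+D_0.\tag{11}
$$

For any set $S$ of cells determined by the inactive variables,
$$
\operatorname{rk}(q_S)\ge kL\,\mathbb E|S|-(C+1)n.\tag{12}
$$
To see this, apply Lemma 1 with $T=X$, $P=q_S$ and $U=G^-_{\tau-W-1}$, taking $\Sigma$ to be all other variables. Decoder $\tau-W-1$ recovers $x$ in each replica. By (8), we have $D(T|\Sigma,P,F)\le D_0+kCn$ and $H(U|\Sigma,P)\le Cn$. The replicas select $k|S|$ entries in the cells of $S$, apart from collisions whose cost is at most $n/2$ bits for large $N$.

### C. The Cost of the Mask

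First take $\Omega=\langle\lambda\rangle$, so that $D_0=0$. Write $U=(f_{\tau-W+1},\dots,f_{\tau-1})$, which is empty when $W=1$. By (8) and (11),
$$\operatorname{rk}(q_A)\le Cn+kH(f_\tau|U,\langle\omega_\tau\rangle).$$
Comparing with (12), we obtain for each generation
$$
H(f_\tau|f_{\tau-W+1},\dots,f_{\tau-1},\langle\omega_\tau\rangle)\ge n(Lh-\epsilon).\tag{13}
$$

The pair $(M_j,V_j)$ is a function of $\langle\omega_{j+W}\rangle$. Subtracting (13), at $\tau=j+W$, from the middle bound in (8) gives
$$
I(G_j;\langle\omega_{j+W}\rangle|M_j,V_j)\le n(\rho+2\epsilon),\tag{14}
$$
$$
H(f_{j+W+1}|G_j^-,M_j,V_j)\le n(\rho+2\epsilon).\tag{15}
$$
We also have
$$
H(f_{\tau+1}|\langle\omega_{\tau+1},q'\rangle)\le nLh+O(n).\tag{16}
$$
For $W=1$ this follows from (9) at $j=\tau$. For $W\ge2$, subtracting (13) from (9) gives $H(f_{\tau+1}|M_\tau)\le n(\rho+3\epsilon)$, and so $H(f_{\tau+1}|\langle q'\rangle)=O(n)$. Also, (9) gives $H(f_{\tau+1}|\langle\omega_{\tau+1}\rangle)\le nLh+O(n)$. By independence of the primitive variables, the left side of (16) is at most the sum of these two entropies.

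### D. Comparing Several Controls

Fix $\tau$, let $j=\tau-W-1$, and define
$$\Xi=\langle\theta,\omega_{\tau-1}\rangle,\qquad\Gamma=(\Xi,G_j).$$
Since $\Xi$ determines $(M_j,V_j)$ and is independent of $\theta$, inequality (14) proves (6).

Take any copies $\theta^0,\dots,\theta^r$. Draw masks $\omega^0,\dots,\omega^r$ conditionally independently, with $\omega^l$ following the law of $\omega_{\tau-1}$ given $(\Gamma,\theta^l)$. Each *system* $(\Xi,\theta^l,\omega^l)$ has the original law, and all systems produce the same $G_j$. For any function $\Xi'$ of $\Gamma$, conditional independence gives
$$
I(\omega^0,\dots,\omega^r;\Gamma|\Xi')\le(r+1)\,I(\omega_{\tau-1};\Gamma,\theta|\Xi').\tag{17}
$$

Let $\Omega$ contain all the systems, with $\lambda$ removed. We use (17) twice to bound $D_0$.

- Let $\Xi'$ be $\Xi$ without $X,Y,q,X^+,\omega_{\tau+1},\lambda$. The mutual information on the right is at most $H(G_j|\Xi)\le Cn$.
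- Let $\Xi'$ be $\Xi$ without $\lambda$, together with $G_j^-$. The pointer $\lambda$ is independent of $(\Xi',\omega_{\tau-1})$. So the mutual information on the right is at most $H(f_\tau|\Xi,G_j^-)+n\log|\Theta|$, which is $O(n)$ by (15).

The copies of $\theta$ together have entropy $O(n)$. Hence the active variables in $\Omega$ have deficit $O(Cn)$ given the inactive ones, and $D(\lambda|\Omega)=O(n)$. Therefore
$$D_0=O(Cn)+k\,O(n)=O(kn).\tag{18}$$
The list $F$ is the same in every system. We compute all other packets in system $0$.

For each $l$, put
$$S_l=\{q_e:e\in A_l\}\cup\{Y_e:e\in A'_l\}\cup\{X^+\}.$$
In system $l$, these variables are omitted from $M_{\tau-W}$. So (9), (11) and (18) give
$$
\operatorname{rk}(S_l)\le kL\,\mathbb E|A_l|+O(kn).\tag{19}
$$

Next, every $S\subseteq A'_0$ determined by the copies satisfies
$$
\operatorname{rk}(Y_S,X^+)\ge kL\,\mathbb E|S|-O(kn).\tag{20}
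$$
Apply Lemma 1 with $T=(Y_S,X^+)$, with $P$ consisting of $\omega_{\tau+1}$ and the $k$ versions of $q'$, and with $\Sigma$ all other variables. Use $F^+$ as the lemma's $F$, and take $U=(f_{\tau-W+1},\dots,f_{\tau-1},F)$.

In each replica, decoder $\tau-W$ recovers $x^+$ and $z$. Since $\Sigma$ contains $Z$, it also gives $y$. Up to negligible collisions, this selects $k(|A^+|+|S|)$ entries. The deficit hypothesis follows from (8) and (18). By (16) and (18), and by (8) and (11), respectively,
$$
D(P|\Sigma,T,F^+)\le knLh+O(kn),\qquad H(U|\Sigma,P)\le\operatorname{rk}(Y_S,X^+)+Cn.
$$
Since $\mathbb E|A^+|=nh$, the lemma proves (20).

Finally, subtract from $\operatorname{rk}(S)$ the quantity $kL$ times the expected number of pointers $q_e$ in $S$. The resulting function is submodular. It is at least $-O(kn)$ by (12) and monotonicity, and at most $O(kn)$ on each $S_l$ by (19). An upper bound of $O(kn)$ on two sets therefore passes to their union and their intersection.

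Apply this repeatedly to reach $S_0\cap\phi(S_0,\dots,S_r)$. This set has rank at most
$$kL\,\mathbb E|A_0\cap\phi(A_0,\dots,A_r)|+O(kn).$$
It contains $X^+$, and it contains $Y_e$ for every $e\in A'_0\cap\phi(A'_0,\dots,A'_r)$. Using (20) and dividing by $kL$ gives (7). ∎

## VII. Converse: Proof of Theorem 2(b)

Suppose (b) fails for some $\eta>0$. Then for every $L$ there are $\mu,n,\Gamma$ satisfying (6), (7) and $\delta(\mu)\ge\eta$. We show that $\delta(\mu)\to0$. In this section, $o(n)$ means $n$ times a quantity that vanishes as $L\to\infty$. *Almost all* means all but $o(n)$ in expectation.

Put $P_e=\Pr(e\in A|\Gamma)$ and $P'_e=\Pr(e\in A'|\Gamma)$. For any two copies and any fixed nondecreasing Lipschitz function $g:[0,1]\to[0,1]$,
$$
\mathbb E\sum_{e\in A'_0\cap A'_1}g(P'_e)\le\mathbb E\sum_{e\in A_0\cap A_1}g(P_e)+o(n).\tag{21}
$$
To see this, add $r$ further copies, drawn independently given $\Gamma$. Membership in at least a given number of their sets is expressible by unions and intersections. A nonnegative combination of instances of (7) gives (21) with empirical frequencies in place of $P_e,P'_e$. Replacing frequencies by probabilities costs $O(n/\sqrt r)$, with a constant independent of $r$. Let $L\to\infty$ and then $r\to\infty$.

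### A. The Variable $\zeta$ Is Nearly Uniform

Take two copies that share $\zeta$ and are conditionally independent given $(\Gamma,\zeta)$. With $g=1$, inequality (21) gives
$$\mathbb E|A_0\setminus A_1|\le\mathbb E|A'_0\setminus A'_1|+o(n).$$
By the definition of the cells and the symmetry of the copies,
$$
2Q\,\mathbb E\,d(b'^0,b'^1)+\tfrac12\mathbb E\|\alpha^0-\alpha^1\|_1
\le Q\,\mathbb E\,d(b'^0,b'^1)+\tfrac12\mathbb E\|\alpha'^0-\alpha'^1\|_1+o(n).
$$
By (1), the two copies agree in almost all coordinates. Fano's inequality gives $H(\theta|\Gamma,\zeta)=o(n)$, so $I(\theta;\Gamma|\zeta)=n\rho-o(n)$. Now (6) implies $I(\zeta;\Gamma)=o(n)$.

Marton's inequality [13] says that a law at relative entropy $D$ from a product law on $n$ coordinates can be coupled to it with expected Hamming distance at most $\sqrt{nD}$. Apply it conditionally on $\Gamma$. We obtain a uniform $\zeta^*=(\xi^*,b^*)$, independent of $\Gamma$, that equals $\zeta$ in almost all coordinates.

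Below we make copies by coupling versions of $\zeta^*$, each uniform given $\Gamma$. We then draw each $\theta^l$ independently from the law of $\theta$ given $\Gamma$ and the corresponding version.

### B. The Tags Are Related by a Permutation

Take $g(p)=\min\{1,\max\{0,3p-1\}\}$, and first let the two copies in (21) be identical. Since $b$ and $b^*$ agree in almost all slots, the tag cells contribute $4Q$ per slot to the left side, up to a total of $o(n)$. On the right side they contribute at most $4Q$ per slot, while the level cells contribute $o(n)$.

Hence the level cells contribute $o(n)$ on the left as well. Those with $\nu=1$ have $P'_e=\Pr(b'_u=\gamma|\Gamma)$. It follows that
$$
\mathbb E\sum_{u,\gamma}\big|\Pr(b'_u=\gamma|\Gamma)-\tfrac13\big|=o(n).\tag{22}
$$
So on both sides of (21), the weight $g$ is $1$ on tag cells and $0$ on level cells, with total expected error $o(n)$. Two copies share $4Q$ tag cells in a slot if the relevant tags agree, and $2Q$ otherwise. For any two copies, therefore,
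$$
\mathbb E\,d(b'^0,b'^1)\le\mathbb E\,d(b^0,b^1)+o(n).\tag{23}
$$

Take independent versions of $\xi^*$. Obtain the second version of $b^*$ from the first by resampling each symbol with probability $1/2$. The symbols then agree with probability $2/3$.

Put $\varphi_{u,\gamma}(b^*)=\Pr(b'_u=\gamma|\Gamma,b^*)$. Let $w_i$ be the squared Fourier weight of $\varphi_{u,\gamma}$ on characters involving exactly $i$ symbols, summed over $\gamma$ and averaged over $u$ and $\Gamma$. By (22), Parseval's identity and (23),
$$
w_0=\tfrac13+o(1),\qquad\sum_iw_i\le1,\qquad\sum_i2^{-i}w_i\ge\tfrac23-o(1).
$$
These force $\sum_{i\ge2}w_i=o(1)$ and $\sum_iw_i=1-o(1)$. The second conclusion says that, on average, the functions $\varphi_{u,\gamma}$ are within $o(1)$ of Boolean functions in mean square.

We use the following theorem of Alon, Dinur, Friedgut and Sudakov [15]. A Boolean function on a power of $\mathbb Z_3$ with Fourier weight $o(1)$ on levels two and above is within $o(1)$ of a Boolean function of at most one symbol, uniformly in the dimension.

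Our functions have mean close to $1/3$, so almost all of them are close to an indicator $\mathbf 1\{b^*_{u'}=\gamma'\}$. The three functions of a slot sum to one, so their indicators use the same $u'$ and distinct $\gamma'$. Thus there are a map $\pi$ on slots and permutations $\chi_u$ of $\mathbb Z_3$, all determined by $\Gamma$, such that
$$
b'_u=\chi_u(b^*_{\pi(u)})\quad\text{for almost all }u.\tag{24}
$$

Now form a second copy by adding $1$ to $b^*$ on the image of $\pi$. This changes almost every $b'_u$. By (23), the image contains almost all slots. After changing $\pi$ on $o(n)$ slots in expectation, we may assume that it is a permutation.

### C. The Same Permutation Matches the Levels

Define $\beta$ by $\beta_{\pi(u)}=\alpha'_u$. Let $\bar\alpha$ and $\bar\beta$ be the conditional means given $(\Gamma,\xi^*)$.

Form two copies with the same $\xi^*$ and with tag vectors $b^*$ and $b^*+\varepsilon$. The shift $\varepsilon$ may depend on $(\Gamma,\xi^*)$ and on independent randomness. We require its support $J$ to lie in one class of slots.

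Use (21) with $g=1$. By (24), the tag cells cancel, leaving
$$
\mathbb E\sum_{u\notin J}\min(\beta^0_u,\beta^1_u)\le\mathbb E\sum_{u\notin J}\min(\alpha^0_u,\alpha^1_u)+o(n).
$$
Write each minimum as the average minus half the absolute difference. The complement of $J$ contains a whole class, so (1) applies in each coordinate where the patterns differ. Since $\mathbb E\sum_u\alpha_u=\mathbb E\sum_u\beta_u$, we get
$$
\mathbb E\sum_{u\in J}(\bar\alpha_u-\bar\beta_u)+\tfrac12\mathbb E\,d(v^0,v^1)\le o(n).\tag{25}
$$

In each class, choose $J$ to be the slots with $\bar\alpha_u>\bar\beta_u$. Because the expected totals are equal, this shows that $\mathbb E\|\bar\alpha-\bar\beta\|_1=o(n)$. Then (25) gives $\mathbb E\,d(v^0,v^1)=o(n)$ for every permitted shift.

Apply a uniform shift to one class and then to the other. The first and last copies are conditionally independent given $(\Gamma,\xi^*)$, yet their patterns agree in almost all coordinates. Hence $\alpha$ and $\beta$ are at expected $\ell_1$ distance $o(n)$ from their conditional means. Levels are integers, so
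$$
\alpha'_u=\alpha_{\pi(u)}\quad\text{for almost all }u.\tag{26}
$$

### D. Recovering an Action

A level identifies the type of its slot. By (26), $\pi$ maps almost every generator slot $(i,a)$ to a slot $(i',a)$. Complete these partial injections to permutations $\sigma_a$ of $[n]$. They define an action $\sigma$ determined by $\Gamma$.

Equation (26) now says that $v_{wa}(i)=v_w(\sigma_ai)$ for all $w\in\mathcal K_a$ and almost all $i$. Induct on word length, using the same relations backwards for inverse letters. We obtain
$$
v_w(i)=\xi^*(\sigma_wi)\quad\text{for all }w\in\mathcal K\text{ and almost all }i.
$$
At a uniform coordinate, the pattern on the left has law $\mu$. Since $\xi^*$ is uniform and independent of $\sigma$, the pattern on the right has law $\mathbb E\mu_\sigma\in\mathcal P_0$. Thus $\delta(\mu)\to0$, a contradiction. ∎

## VIII. Uncomputability: Proof of Theorem 1

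A *subgroup test* specifies a finite set of words and a rational acceptance probability $\psi(S)$ for each of its subsets $S$. The value of an action is the average of $\psi(\{w:\sigma_wi=i\})$ over its points $i$. The *sofic value* is the supremum of the values of all finite actions. By [3], [4], no algorithm approximates the sofic value to arbitrary prescribed accuracy.

Suppose that the supremum of the bounds printed by some algorithm is always within $M$ of $R(B,W)$. The product of $k$ independent versions of a source has rate $kR(B,W)$, as one sees by regrouping coordinates. Running the algorithm on all these products, we can list lower bounds converging to $R(B,W)$. Hence we can do the same for the number $\Delta-\Delta_0$ in Theorem 2.

Given a test, choose $\mathcal K$ containing its words, and any $c$. Let $\bar\psi(\mu)$ be the acceptance probability when the words with $v_w=v_\emptyset$ are declared to fix the point. Distinct points have the same colour with probability $1/c$. Therefore $\max_{\mathcal P_0}\bar\psi$ is within $|\mathcal K|/c$ of the sofic value.

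For rational $t$, consider the rational polytope
$$\mathcal Q=\{\mu\in\mathcal P:\bar\psi(\mu)\ge t\}.$$
Search in parallel over $L$, $N$ and rational $\eta\in(0,1/4]$. For each triple, compute a finite rational $\eta$-net inside $\mathcal Q$. Stop if the listed lower bounds certify
$$\Delta-\Delta_0>h_2(\eta)+\kappa L\eta$$
at every point of the net.

If the search stops, Theorem 2(a) shows that $\mathcal Q$ is disjoint from $\mathcal P_0$. Conversely, suppose these compact sets are disjoint. Theorem 2(b) gives $L,N$ with $\Delta-\Delta_0\ge1/L$ at all rational points of $\mathcal Q$. The search then stops for sufficiently small $\eta$.

We can thus list all rational $t>\max_{\mathcal P_0}\bar\psi$. As $c$ varies, the numbers $t+|\mathcal K|/c$ are upper bounds on the sofic value, and their infimum equals it. Enumerating finite actions gives converging lower bounds. Together these approximate the sofic value to any accuracy, a contradiction.

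Finally, an approximation with a fixed additive error becomes a lower bound with bounded gap once that error is subtracted. ∎

## IX. Conclusions

The gap between the bounds of Etezadi, Khisti and Trott cannot be closed by a computable expression for any $B,W\ge1$. The cases $B=0$ and $W=0$ are therefore the only ones with a computable solution for all finite Markov sources.

Our sources have very large alphabets. The result does not exclude exact formulas for particular families, such as binary sources, or limiting expressions with no computable rate of convergence.

## Appendix: Proof of Lemma 1

Put $D=D(P|\Sigma,T,F)$. We may assume $D\le LC'n$, since otherwise the conclusion is immediate. Let $g=\lceil8C'\rceil$. Draw $g$ versions $(P^i,U^i)$ of $(P,U)$, conditionally independently given $(\Sigma,T,F)$, and let $J^i$ be their selected sets.

The deficit of $T$ given $(\Sigma,F,P^1)$ is at most $C'n$. Reveal the other $P^i$ in turn. By conditional independence, each increases this deficit by at most $D$. Then reveal the $U^i$. Each increases it by at most $H(U|\Sigma,P)$.

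All entries in $\bigcup_iJ^i$ are now determined, up to entropy $o(n)$. Hence
$$
L\,\mathbb E\Big|\bigcup_iJ^i\Big|-o(n)\le C'n+gD+gH(U|\Sigma,P).
$$

Two selected sets can meet in a coordinate only if their pointer families share a value there. Apply (10) to one family, conditionally on the other and on $(\Sigma,T,F)$. This gives
$$
\mathbb E\Big|\bigcup_iJ^i\Big|\ge g\,\mathbb E|J|-\frac{g^2C'(LC'+1)n}{\log(N/C'^2)}.
$$
Combine the two inequalities and divide by $g$. The term $C'n/g$ is at most $n/8$. The remaining errors total at most $3n/8$ when $N$ and then $n$ are large. ∎
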